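\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\hL}{h_{\widehat{\mathcal L_U}}}
\newcommand{\hav}{h_{\mathrm{av}}}
\newcommand{\KS}{\mathrm{KS}}
\let\epsilon\varepsilon

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
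\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Img}{Im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title[A Short Proof of the Quaternionic Height Formula]{A Short Proof of the Height Formula for Special Points on Quaternionic Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao expressed the height of a special point on a quaternionic Shimura variety as a combination of Faltings heights plus a discriminant term. We give a short proof of this formula in corrected form, for every partial CM-type and with no condition on ramification. The combination of Faltings heights is the one Zhao found. The discriminant term as printed fails already for the modular curve, and its true value is $\frac{\abs{\Sigma}}{4g}\log(d_Bd_F)$. The proof uses a family of abelian varieties, an elementary calculation on its local model, and the linearity of Colmez's height.
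\end{abstract}

\maketitle

\section{Introduction}

This article concerns the main theorem of \cite{Zha23}, an exact formula for the height of a special point on the Shimura variety of a quaternion algebra. The proof given there follows the treatment of Shimura curves in \cite{YZ18}. It moves $p$-divisible groups among three Shimura varieties, compares their Lie algebras by integral $p$-adic Hodge theory, and uses a theorem on nearby CM-types. We give a proof that needs none of these steps. It also shows that the discriminant term of \cite{Zha23} is incorrect, so the theorem cannot be proved exactly as printed. We prove the corrected identity, with no error term and under weaker hypotheses.

\subsection{Statement of Main Theorem}

Fix a totally real field $F$ of degree $g$, a CM extension $E/F$, and a nonempty partial CM-type $\phi$, that is, a subset of $\Hom(E,\C)$ disjoint from $\bar\phi$. Put $\Sigma=\phi|_F$ and $n=\abs{\Sigma}$. Let $B\supset E$ be a quaternion algebra over $F$ whose set of split real places is $\Sigma$. Choose a maximal order $\OO_B\supset\OO_E$, as in \cite[Sec. 4.1]{Zha23}, and let $U=\widehat{\OO}_B^\times$. The associated Shimura variety, regarded as a stack, has complex points
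\[X_U(\C)=B^\times\backslash(\mc H^\pm)^\Sigma\times\widehat B^\times/U.\]
A special point of type $\phi$ is a point $P_U=[z,a]$, where $a\in\widehat E^\times$ and $z$ is the fixed point of $E^\times$ determined by $\phi$.

Let $\mc X_U$ be the integral model obtained by transfer from a PEL Shimura variety, as in \cite{Car86,KP18}. We recall it in Section \ref{sec:models}, where Remark \ref{rem:model} explains why our auxiliary PEL datum is that of \cite{Car86} and not that of \cite{Zha23}. Let $\widehat{\mc L_U}$ be the canonical bundle of $\mc X_U$, with the metric $\norm{\bigwedge dz_\sigma}=\prod 2\Img z_\sigma$ at each archimedean place. The height $\hL(P_U)$ is the Arakelov degree of this bundle along $P_U$, computed over a number field and divided by the degree of that field over $\Q$.

Write $h(\Phi)$ for the stable Faltings height of an abelian variety with complex multiplication of type $(\OO_E,\Phi)$, and set
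\[\hav(\phi)\coloneqq\frac1{2^{g-n}}\sum_{\Phi\supset\phi}h(\Phi)-\frac{g-n}{g2^g}\sum_\Phi h(\Phi),\]
where $\Phi$ denotes a full CM-type of $E$. Let $d_F$ and $d_E$ be the absolute discriminants, let $d_{E/F}$ be the norm of the relative discriminant, and let $d_B$ be the norm of the product $\mf d_B$ of the primes of $F$ that ramify in $B$.

\begin{thm}\label{thm:main}
For every special point $P_U$ of type $\phi$,
\[\frac12\hL(P_U)=\hav(\phi)+\frac{n}{4g}\log(d_Bd_F).\]
\end{thm}

In \cite[Thm. 1.1]{Zha23} it is assumed in addition that each prime dividing $\mf d_B$ ramifies in $E$, and the last term is stated to be
\begin{equation}\label{eq:printed}
\frac18\log\frac{d_{E/F,\Sigma}}{d_\Sigma}+\frac14\log(d_\phi d_{\bar\phi})+\frac1{4g}\log(d_Bd_\Sigma)+\frac n{4g}\log d_F.
\end{equation}
This notation is recalled in Section \ref{sec:disc}. For the modular curve, \eqref{eq:printed} equals $\frac14\log d_E$, while the classical Kodaira--Spencer isomorphism shows that the term must vanish (see Section \ref{sec:compare}). The correction does not affect the height bound deduced in \cite{Zha23}.

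\begin{cor}
Assume that each prime dividing $\mf d_B$ ramifies in $E$. Then the formula of \cite[Thm. 1.1]{Zha23} holds up to $O_g(\log d_E)$, and $\hL(P_U)=O_{g,\epsilon}(d_E^\epsilon)$ for every $\epsilon>0$.
\end{cor}
\begin{proof}
The assumption gives $d_Bd_F\le d_E$, and every logarithm in \eqref{eq:printed} is $O_g(\log d_E)$ by Section \ref{sec:disc}. Moreover $\abs{h(\Phi)}=O_{g,\epsilon}(d_E^\epsilon)$, by \cite[Cor. 3.3]{Tsi18} and the lower bound of Bost used in its proof.
\end{proof}

\subsection{Motivation}

Height bounds for special points are one of the inputs to the Andr\'e--Oort conjecture. For Siegel modular varieties, Tsimerman (see \cite{Tsi18}) obtained them from the averaged Colmez conjecture of \cite{AGHM18,YZ18}. For general Shimura varieties, Pila, Shankar, and Tsimerman (see \cite{PST21}) reduced them to heights of partial CM-types, defined up to $O(\log d_E)$. Quaternionic Shimura varieties realize all partial CM-types and have natural integral models, so on them one can ask for an exact formula.

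Yuan and Zhang proved the case $n=1$ of Theorem \ref{thm:main} when no prime ramifies in both $E$ and $B$ (see \cite[Thm. 1.6]{YZ18} and its erratum). Guo studied the Kodaira--Spencer map for $n=g$ (see \cite{Guo23}), and \cite{Zha23} treats all $n$. Later, Zhao identified $\hav(\phi)$ in terms of Colmez's height function (see \cite[Prop. 2.3]{Zha25}). Recently Guo and Zhao (see \cite{GZ26}) defined a canonical height of a CM torus through Breuil--Kisin--Fargues modules and computed it exactly. Their comparison with heights on a Shimura variety is very general, but it holds up to a logarithmic error and so does not determine the discriminant term.

\subsection{Idea of the Proof}

To an abelian variety $A$ with an action of $\OO_F$ we attach a number $h_\Sigma(A)$, the part of its Faltings height lying over $\Sigma$. For a suitable imaginary quadratic field $k$, an \'etale cover of a component of $X_U$ carries a family of abelian varieties with homology $\OO_B\otimes\OO_k$. The Kodaira--Spencer map compares $\hL$ with $h_\Sigma$ of the fiber. By normality, the comparison of lattices can be checked away from codimension $2$, and there the local model is covered by open subsets of a Weil restriction of $\mathbb P^1$. This works however badly $F$ is ramified. For Hilbert modular varieties this open set goes back to \cite{Rap78,DP94}, and it is used in the same way in \cite{Guo23}.

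The fiber at the special point is a product of two abelian varieties with complex multiplication by the maximal order of $E\otimes k$. Since it is a product, and not just isogenous to one, we never have to follow a height through an isogeny. Their CM-type is $\phi$ over $\Sigma$ and comes from $k$ elsewhere, a construction of Deligne that is also used in \cite{PST21}. Colmez's theorem shows that $k$ contributes nothing to $h_\Sigma$ and that what remains is a quadratic function of $\phi$. Averaging this function, as in \cite[Prop. 2.3]{Zha25}, gives $\hav(\phi)$. Each choice of auxiliary data leaves out finitely many primes. We recover them by varying the choice, a device we take from \cite{AGHM18}.

Beyond the basic theory of Shimura varieties and complex multiplication, we quote two results: Colmez's theorem (Theorem \ref{thm:colmez}) and the deformation theory of abelian schemes (Theorem \ref{thm:RZ}). No result of \cite{Zha23} or \cite{YZ18} enters the proof of Theorem \ref{thm:main}.

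\subsection{Structure of the Article}

Section \ref{sec:heights} defines $h_\Sigma$ and computes it for CM abelian varieties. Section \ref{sec:shimura} constructs the family, and Section \ref{sec:models} treats its integral and local models. The Kodaira--Spencer comparison is in Section \ref{sec:KS}, and Theorem \ref{thm:main} is proved in Section \ref{sec:special}. Section \ref{sec:compare} contains the counterexample to \eqref{eq:printed} and two further checks.

\section{Faltings Heights and Partial CM-types}\label{sec:heights}

Throughout, $L\subset\C$ is a Galois number field that is large enough for the objects at hand. For a Hermitian line bundle $\mc N$ over $\OO_L$, we write $\deg\mc N$ for its Arakelov degree divided by $[L:\Q]$. For a fractional ideal $\mf a$ we put $\abs{\mf a}=N_{L/\Q}(\mf a)^{1/[L:\Q]}$, so that $\deg(\mf a\mc N)=\deg\mc N-\log\abs{\mf a}$.

When we work at a finite place of $L$, we write $\OO$ for the completed strict henselization of $\OO_L$ there, and $\F$ for its residue field. For a number field $K$, the ring $\OO_K\otimes\OO$ is a product of local rings, each generated over $\OO$ by a uniformizer of a completion of $K$. Translating these generators by constants that are distinct in $\F$ gives a single generator $t$:
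\begin{equation}\label{eq:mono}
\OO_K\otimes\OO=\OO[t],\quad\text{with the one relation }\prod_{\tau\colon K\to L}(t-\tau(t))=0.
\end{equation}

\subsection{Discriminants}\label{sec:disc}

For $\Psi\subset\Hom(K,L)$, let $R_\Psi$ be the image of $\OO_K\otimes\OO_L$ in $\OO_L^\Psi$. Define an ideal $\mf D_\Psi$ and a number $\delta(\Psi)\ge0$ by
\[\det R_\Psi=\mf D_\Psi\det\OO_L^\Psi,\qquad\delta(\Psi)=2\log\abs{\mf D_\Psi}.\]
The function $\delta$ is Galois invariant, vanishes on singletons, and takes the value $\log d_K$ on $\Hom(K,L)$.

\begin{lem}\label{lem:disc}
\begin{enumerate}
\item We have $\delta(\Psi)=\frac12\sum_{(\tau,\tau')\in\Psi^2}\delta(\{\tau,\tau'\})$.
\item If $K'/K$ is quadratic and $\Psi'$ consists of all extensions to $K'$ of elements of $\Psi$, then $\delta(\Psi')=2\delta(\Psi)+\frac{\abs\Psi}{[K:\Q]}\log d_{K'/K}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:mono}, the ideal $\mf D_\Psi\OO$ is generated by the Vandermonde determinant of the $\tau(t)$ with $\tau\in\Psi$. This gives (1). Since $\OO_{K'}$ is flat over $\OO_K$, we have $R_{\Psi'}=\OO_{K'}\otimes_{\OO_K}R_\Psi$. Taking determinants in a local product basis gives $\mf D_{\Psi'}^2=\mf D_\Psi^4\prod_{\tau\in\Psi}\tau(\mf d_{K'/K})$, which is (2).
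\end{proof}

The integers in \eqref{eq:printed} are given by $\log d_\Psi=[E_\Psi:\Q]\,\delta(\Psi)$, where $E_\Psi$ is the reflex field of $\Psi\subset\Hom(E,L)$, by $d_\Sigma=d_{\phi\sqcup\bar\phi}$, and by $\log d_{E/F,\Sigma}=[E_{\phi\sqcup\bar\phi}:\Q]\frac ng\log d_{E/F}$. By Lemma \ref{lem:disc}(1), these logarithms lie between $0$ and $4^g\log d_E$. They play no part in the proof.

\subsection{A Partial Faltings Height}

Let $A$ be an abelian scheme over $\OO_L$ of relative dimension $d$. Its Faltings height is $h(A)=\deg(\det\Lie A)^{-1}$, for the metrics $\norm\alpha^2=(2\pi)^{-d}\abs{\int\alpha\wedge\bar\alpha}$. We write its Hodge sequence as
\[0\to W\to H\to Q\to0,\qquad H=H_1^{\mathrm{dR}}(A/\OO_L),\quad Q=\Lie A.\]
If $\OO_K$ acts on $A$, then $H$ is locally free over $\OO_K\otimes\OO_L$ (compare \cite[Lem. 1.3]{Rap78}). Indeed, $H\otimes\F$ is the reduction of a Dieudonn\'e module, which is torsion free, hence projective, over the tensor product of $\OO_K$ with the Witt ring of $\F$. So $H$ is projective by the fiberwise criterion for flatness, and its rank can be read off over $\C$.

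Now suppose that $\OO_F$ acts on $A$. For $\sigma\colon F\to L$, let $W_\sigma,H_\sigma,Q_\sigma$ be the eigenspaces in the generic fibers. Let $H_\Sigma$ and $Q_\Sigma$ be the images of $H$ in $\bigoplus_{\sigma\in\Sigma}H_\sigma$ and $\bigoplus_{\sigma\in\Sigma}Q_\sigma$. We obtain a lattice in a line,
\[\mc N_\Sigma(A)\coloneqq\det H_\Sigma\otimes(\det Q_\Sigma)^{-2}\ \subset\ \bigotimes_{\sigma\in\Sigma}\det W_\sigma\otimes(\det Q_\sigma)^{-1}.\]
At each embedding $L\to\C$, complex conjugation on $H_1(A(\C),\C)$ carries $W_\sigma$ to a complement of $W_\sigma$ in $H_\sigma$. It therefore gives an antilinear bijection $w\mapsto\bar w$ from $\det W_\sigma$ to $\det Q_\sigma$. We metrize each factor of the line by $\norm{w\otimes\bar w^{-1}}=1$.

\begin{defn}
The \emph{$\Sigma$-part of the Faltings height} is $h_\Sigma(A)\coloneqq\frac12\deg\mc N_\Sigma(A)$.
\end{defn}

This is a variant of the decomposition in \cite[Sec. 2]{YZ18}, with all of $\Sigma$ taken at once. It is additive in products. If $\Sigma=\Hom(F,L)$, then $h_\Sigma(A)=h(A)$. To see this, trivialize $\det H$ by the trace isomorphism $H^{2d}_{\mathrm{dR}}(A/\OO_L)\cong\OO_L$, which is $(2\pi i)^{-d}\int$ over $\C$. Then $\mc N_\Sigma(A)=(\det Q)^{-2}$. If $w$ spans $\det W$ over $\C$ and $\alpha$ is dual to $\bar w$, then $w\otimes\bar w^{-1}$ becomes $\pm(2\pi i)^d\alpha^2/\int\alpha\wedge\bar\alpha$, which has Faltings norm $1$.

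\subsection{CM-types}

Let $K$ be a CM field and let $A/\OO_L$ have complex multiplication of type $(\OO_K,\Phi)$. For $\tau\colon K\to L$, let $\mc V_\tau$ be the image of $H$ in the $\tau$-eigenline of $H\otimes L$. We metrize $\mc V_{\bar\tau}\otimes\mc V_\tau^{-1}$ by $\norm{\bar x\otimes x^{-1}}=1$. In dual terms, $\mc V_\tau^{-1}$ is the lattice of $\tau$-eigenvectors $\omega_\tau\in H^1_{\mathrm{dR}}(A/\OO_L)$, and the norm of $\omega_\tau\otimes\omega_{\bar\tau}^{-1}$ is the period ratio $\abs{\int_u\omega_\tau/\int_u\omega_{\bar\tau}}$, for any nonzero $u\in H_1(A(\C),\Q)$.

Let $\Q^{\mathrm{CM}}$ be the union of the CM fields in $\C$, with complex conjugation $c$. Let $\mc C$ be the space of locally constant functions $f\colon\Gal(\Q^{\mathrm{CM}}/\Q)\to\Q$ with $f(c\gamma)=-f(\gamma)$. For a partial CM-type $\Psi$ of $K$, define $\epsilon_{\Psi,\tau}\in\mc C$ by
\[\epsilon_{\Psi,\tau}(\gamma)=\mathbf 1_\Psi(\gamma\tau)-\mathbf 1_{\bar\Psi}(\gamma\tau).\]

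\begin{thm}[{\cite[Lem. II.2.9, Thm. II.2.10(i)]{Col93}}]\label{thm:colmez}
There is a $\Q$-linear map $\lambda\colon\mc C\to\R$, invariant under conjugation by the Galois group, such that for all $K,\Phi,A,\tau$ as above,
\[\deg(\mc V_{\bar\tau}\otimes\mc V_\tau^{-1})=\lambda(\epsilon_{\Phi,\tau}).\]
\end{thm}

In Colmez's notation the left side is $ht(K,\bar\tau,\Phi)-ht(K,\tau,\Phi)$, and $\lambda(f)=-ht(f^0)$, where $f^0$ is the average of the conjugates of $f$. This is an unconditional theorem, separate from his conjecture on the values of $ht$.

\begin{prop}\label{prop:CM}
Suppose that $K\supset F$, and let $\Psi=\{\tau\in\Phi:\tau|_F\in\Sigma\}$. Then
\[2h_\Sigma(A)=\sum_{\tau\in\Psi}\lambda(\epsilon_{\Phi,\tau})+\delta(\Psi)-\frac12\delta(\Psi\sqcup\bar\Psi).\]
\end{prop}
\begin{proof}
Locally, choose a generator of $H$ over $\OO_K\otimes\OO_L$. Its eigencomponents generate the $\mc V_\tau$. In the basis they form, $H_\Sigma=R_{\Psi\sqcup\bar\Psi}$ and $Q_\Sigma=R_\Psi$. Hence
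\[\mc N_\Sigma(A)=\mf D_{\Psi\sqcup\bar\Psi}\,\mf D_\Psi^{-2}\bigotimes_{\tau\in\Psi}\mc V_{\bar\tau}\otimes\mc V_\tau^{-1}.\]
The metrics on the two sides agree by definition, and we take degrees.
\end{proof}

For a partial CM-type $\phi$ of $E$, set
\[q(\phi)\coloneqq\sum_{\tau\in\phi}\lambda(\epsilon_{\phi,\tau})+\delta(\phi)-\frac12\delta(\phi\sqcup\bar\phi)+\frac12\delta(\phi|_F).\]

\begin{prop}\label{prop:average}
We have $q(\phi)=2\hav(\phi)+\frac n{2g}\log d_F$.
\end{prop}
\begin{proof}
Lemma \ref{lem:disc}(2) gives $\frac12\delta(\phi|_F)=\frac14\delta(\phi\sqcup\bar\phi)-\frac n{4g}\log d_{E/F}$. By Lemma \ref{lem:disc}(1), it follows that $q(\phi)=\sum_{(\tau,\tau')\in\phi^2}b(\tau,\tau')-\frac n{4g}\log d_{E/F}$, where
\[b(\tau,\tau')=\lambda(\epsilon_{\{\tau'\},\tau})+\frac14\delta(\{\tau,\tau'\})-\frac14\delta(\{\tau,\bar\tau'\}).\]
Conjugating either argument changes the sign of $b$. By Galois invariance, $b(\tau,\tau)$ does not depend on $\tau$. Thus there is a constant $c_0$ such that every partial CM-type of $E$ satisfies
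\[q(\phi)=\abs\phi c_0+\sum_{\tau\ne\tau'\in\phi}b(\tau,\tau').\]
When $q(\Phi)$ is averaged over $\Phi\supset\phi$, the off-diagonal terms involving a place outside $\Sigma$ cancel, so the average is $q(\phi)+(g-n)c_0$. In the same way, the average over all $\Phi$ is $gc_0$. Proposition \ref{prop:CM}, applied with all places of $F$, gives $q(\Phi)=2h(\Phi)+\frac12\log d_F$. Eliminating $c_0$ proves the claim.
\end{proof}

\section{The Auxiliary Shimura Variety}\label{sec:shimura}

Replacing $\OO_B$ by $B\cap a\widehat\OO_Ba^{-1}$, which still contains $\OO_E$, we may assume that $P_U=[z,1]$. Let $X^+\cong\mc H^\Sigma$ be the component of $(\mc H^\pm)^\Sigma$ containing $z$. A point $x\in X^+$ amounts to a square root $j_{x,\sigma}$ of $-1$ in $B\otimes_\sigma\R\cong M_2(\R)$ for each $\sigma\in\Sigma$. For the point $z$, we have $j_{z,\sigma}\in E\otimes_\sigma\R$, and the element of $\phi$ above $\sigma$ sends it to $i$.

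Choose an imaginary quadratic field $k\subset\C$ in which all primes dividing $2d_Bd_E$ split. Put
\[D=B\otimes_\Q k,\qquad\OO_D=\OO_B\otimes_\Z\OO_k.\]
Let $v\mapsto\bar v$ be the tensor product of the canonical involutions of $B$ and $k$. Let $j_x\in D_\R$ have the component $j_{x,\sigma}\otimes1$ at $\sigma\in\Sigma$ and the component $-1\otimes i$ at $\sigma\notin\Sigma$. Right multiplication by $j_x$ makes
\[A_x=D_\R/\OO_D\]
a complex torus of dimension $4g$, on which $\OO_D$ acts from the left.

For $\beta\in D^\times$ with $\bar\beta=-\beta$, the reduced trace gives an alternating form $\langle v,w\rangle=\Tr_{D/\Q}(\bar w\beta v)$. The adjoint of left multiplication by $d$ is left multiplication by $d^*=\beta^{-1}\bar d\beta$. The involution $v\mapsto j_z^{-1}\bar vj_z$ of $D_\R$ is positive, so $\langle v,wj_z\rangle$ is symmetric and positive definite when $\beta$ is close to $j_z$. Fix such a $\beta$. The form is invariant under right multiplication by the norm one group $B^1(\R)$, which is transitive on $X^+$, so a multiple of it polarizes every $A_x$. Finally, fix an integer $N\ge3$.

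\begin{defn}
A prime $p$ is \emph{good} for $(k,\beta,N)$ if $p\nmid Nd_k$ and $\beta\OO_{D,p}=\OO_{D,p}\beta$ is the inverse different of $\OO_{D,p}$ over $\Z_p$.
\end{defn}

At a good prime, $\OO_{D,p}$ is a maximal order, it is stable under $*$, and it is self-dual for $\langle\,,\rangle$. For a given triple, almost all primes are good. Conversely, any given prime $p$ is good for some triple. For this, take $k$ split at $p$ and $N$ prime to $p$, so that $D_p=B_p\times B_p$. Let $\beta_1$ generate the inverse different of $\OO_{B,p}$. By weak approximation in the vector space $\{\bar\beta=-\beta\}$, we can take $\beta$ close to $(\beta_1,-\bar\beta_1)$ at $p$ and close to $j_z$ at infinity.

We now have a PEL datum with group $G'=\{\gamma\in D^\times:\gamma\bar\gamma\in\Q^\times\}$ and derived group $B^1$. If $\gamma\in G'(\Q)\cap\OO_D^\times$ is congruent to $1$ modulo $N$, then $\gamma\bar\gamma$ and $\Nrd\gamma$ are roots of unity congruent to $1$, so $\gamma\in B^1$. The neutral component $Y$ of the Shimura variety of $G'$ of level $N$ therefore has
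\[Y(\C)=\Gamma(N)\backslash X^+,\qquad\Gamma(N)=\{\gamma\in\OO_B^1:\gamma\equiv1\bmod N\}.\]
Connected Shimura varieties over $\overline\Q$ depend only on the derived group and $X^+$ (see \cite[Sec. 2.7]{Del79}). So $x\mapsto[x,1]$ defines a map $Y\to X_U$ over $L$. It presents the component of $X_U$ containing $P_U$ as the quotient stack $[Y/\Delta]$, where $\Delta=\OO_{B,+}^\times/\OO_F^\times\Gamma(N)$ is finite and $+$ means totally positive norm.

\section{Integral Models}\label{sec:models}

\subsection{Definition of the Model}

Let $m$ be the product of the primes that are not good. Over $\OO_L[1/m]$, a module with an action of $\OO_k$ splits into two parts. We mark with $+$ the part on which $k$ acts through $k\subset L$, and with $-$ the other. On $Q=\Lie A_x$, the spaces $Q_\sigma^\pm$ have dimension $2$ for $\sigma\in\Sigma$, and $Q_\sigma^+=0$ for $\sigma\notin\Sigma$. Hence
\begin{equation}\label{eq:kottwitz}
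\det(b;Q^+)=\prod_{\sigma\in\Sigma}\sigma(\Nrd b)\quad\text{as polynomial functions of }b\in\OO_B.
\end{equation}

Let $\mc M$ be the moduli scheme of our PEL datum over $\OO_L[1/m]$ (see \cite[Sec. 5]{Kot92} and \cite[Ch. 6]{RZ96}). It classifies abelian schemes of dimension $4g$ with an $\OO_D$-action satisfying \eqref{eq:kottwitz}, a polarization inducing $*$ of a fixed degree invertible in $\Z[1/m]$, and an $\OO_D$-linear level $N$ structure. The determinant condition on $Q^-$ follows from \eqref{eq:kottwitz} by duality. The variety $Y$ is a connected component of $\mc M_L$. Let $\mc Y$ be the normalization of its closure in $\mc M$.

An element of $\OO_{B,+}^\times$ acts on $Y$ by translating the level structure and rescaling the polarization by a totally positive unit. This makes sense on $\mc M$, so $\Delta$ acts on $\mc Y$. The quotient $[\mc Y/\Delta]$ is the relevant component of $\mc X_U$ over $\OO_L[1/m]$. Above each prime dividing $m$, the model is defined in the same way from a triple for which that prime is good, and the pieces are glued along the generic fiber. In every case $\mc Y\to\mc X_U$ is \'etale, so $\mc L_U$ pulls back to the canonical sheaf $\omega_{\mc Y}$, the direct image of the top forms on the smooth locus. We will see that this sheaf is invertible and that its formation commutes with enlarging $L$. Descent to the reflex field has no bearing on heights.

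\begin{rem}\label{rem:model}
The model in \cite[Sec. 4]{Zha23} is defined by the same transfer, but with $E$ as the auxiliary CM field where we use $F\otimes k$. That construction starts from \cite[Lem. 4.1]{Zha23}, which asks for an element $\gamma=-\bar\gamma$ of $F_{\mf p}^\times\OO_{E,\mf p}^\times$. There is none if $\mf p$ is odd and ramified in $E$, since a nonzero $\gamma=-\bar\gamma$ then has odd valuation. We therefore follow \cite{Car86,KP18} and take an auxiliary field that splits at the bad primes. For the independence of transferred models from the auxiliary datum, see \cite{DY24}. We do not use it, as our proof applies to every choice of triples.
\end{rem}

\subsection{The Local Model}

Fix a place of $L$ above a good prime. Let $M$ be the projective $\OO$-scheme whose points over a scheme $Z$ are the $\OO_B$-linear quotients $\OO_B\otimes_\Z\OO_Z\to Q$ that are locally free over $\OO_Z$ and satisfy the determinant condition \eqref{eq:kottwitz}. We write $W$ for the kernel. On $\mc M$, we write $0\to W\to H\to Q\to0$ for the Hodge sequence of the universal abelian scheme and $\nabla$ for the Gauss--Manin connection. The polarization pairs $H^+$ perfectly with $H^-$, and $W^-=(W^+)^\perp$. Thus the Hodge filtration is determined by $H^+\to Q^+$, and deformation theory takes the following form.

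\begin{thm}[{Grothendieck--Messing; \cite[3.23--3.33, Ch. 6]{RZ96}}]\label{thm:RZ}
Every closed point of the special fiber of $\mc M_\OO$ has an \'etale neighborhood $V$, with an $\OO_B$-linear isomorphism $H^+|_V\cong\OO_B\otimes\OO_V$, such that the map $\pi\colon V\to M$ classifying $Q^+$ is \'etale. Through $\nabla$, the lifts of a $Z$-point $x$ of $V$ to the dual numbers over $Z$ correspond bijectively to the lifts of $\pi(x)$. In particular, over the smooth locus, the map
\[T_V\to\Hom(W^+,Q^+),\qquad\xi\mapsto(w\mapsto\nabla_\xi w\bmod W^+),\]
is an isomorphism onto $\pi^*T_M$.
\end{thm}

The generic fiber of $M$ is a product of $n$ projective lines. Its tangent bundle is the sum of the line bundles $\Hom_B(W_\sigma,Q_\sigma)$ for $\sigma\in\Sigma$. As $W_\sigma$ and $Q_\sigma$ have rank $2$, the rule $(\bigwedge_\sigma u_\sigma)^{2}\mapsto\bigotimes_\sigma\det u_\sigma$ defines, after passing to inverses, an isomorphism
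\begin{equation}\label{eq:det}
\omega^{2}\cong\bigotimes_{\sigma\in\Sigma}\det W_\sigma\otimes(\det Q_\sigma)^{-1}
\end{equation}
on the generic fiber. Let $\mf b=\prod_{\sigma\in\Sigma}\sigma(\mf d_B)\OO_L$, so that $\log\abs{\mf b}=\frac ng\log d_B$.

\begin{prop}\label{prop:local}
There is an open subscheme $M^\circ\subset M$, smooth over $\OO$ and containing the generic fiber, whose complement has dimension less than $n$. The bundle $\omega_{M^\circ/\OO}$ extends to a line bundle on $M$, and under \eqref{eq:det},
\[\omega_{M^\circ/\OO}^2=\mf D_\Sigma^{-2}\,\mf b^{-1}\det(\OO_B\otimes_{\OO_F}R_\Sigma)\otimes(\det Q)^{-2}.\]
\end{prop}
\begin{proof}
The decomposition of $\OO_F\otimes\OO$ into local rings partitions $\Sigma$. It decomposes $M$, and both sides of the formula, into products. So we may treat one local factor $S$, lying over a prime $\mf p$ of $F$, and replace $\Sigma$ and $n$ accordingly. Let $t$ be a uniformizer of $F_{\mf p}$ and let $R=R_\Sigma\otimes\OO$. Then $R$ is the quotient of $S$ by $\prod_{\sigma\in\Sigma}(t-\sigma(t))$, and $R\otimes\F=\F[t]/t^n$.

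\emph{Suppose that $B$ is split at $\mf p$.} By Morita equivalence $Q=Q_0^2$, where $Q_0$ is a quotient of $S^2$ of rank $n$ with $\det(s;Q_0)=\prod_\sigma\sigma(s)$ for $s\in S$. By Cayley--Hamilton, $Q_0$ is a quotient of $\Lambda=R^2$. Call the scheme of such quotients $M'$. Let $M'^\circ$ be the open locus where $Q_0$ is locally generated by one element over $R$. There $Q_0$ is an invertible $R\otimes\OO_Z$-module, by comparison of ranks, and any invertible quotient satisfies the determinant condition. So $M'^\circ=\Res_{R/\OO}\mathbb P^1$, which is smooth and contains the generic fiber.

An $\F$-point of $M'$ gives a sublattice of colength $n$ in $\F[[t]]^2$. Such a lattice has a basis $(t^r,0),(f,t^{n-r})$, where $0\le r\le n$ and $f$ is a polynomial of degree less than $r$. For each $r$ these lattices form a family of dimension $r$, and those with $r=n$ have cyclic quotient. Hence $M'\setminus M'^\circ$ has dimension less than $n$.

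The tangent bundle of $M'^\circ$ is $\Hom_R(W_0,Q_0)$, where $W_0$ is the kernel of $\Lambda\to Q_0$. Locally it has the basis $u,tu,\dots,t^{n-1}u$, where $u=(u_\sigma)\colon W_0\to Q_0$ is an $R$-linear isomorphism. The wedge of this basis is $\bigwedge u_\sigma$ times a Vandermonde determinant, which generates $\mf D_\Sigma$. On the other hand, $\bigotimes u_\sigma=\det u$ generates $(\det W_0)^{-1}\otimes\det Q_0$. Identifying $\bigwedge u_\sigma$ with $\bigotimes u_\sigma$, we get
\begin{equation}\label{eq:split}
\omega_{M'^\circ/\OO}=\mf D_\Sigma^{-1}\det\Lambda\otimes(\det Q_0)^{-2}.
\end{equation}
The right side is a line bundle on all of $M'$. The square of this identification is \eqref{eq:det}, so the split case is proved.

\emph{Suppose that $B$ is ramified at $\mf p$.} Then $\OO_B\otimes_{\OO_F}S\cong\begin{psmallmatrix}S&S\\tS&S\end{psmallmatrix}$, and $\mf b$ is generated by $\prod_\sigma\sigma(t)$. A module over this order is a pair of $S$-modules, with maps $\alpha\colon Q_1\to Q_0$ and $\alpha'\colon Q_0\to Q_1$ whose two composites are $t$. The determinant condition for diagonal matrices says that $Q_0$ and $Q_1$ each satisfy the condition defining $M'$. So a point of $M$ is a quotient $Q=Q_0\oplus Q_1$ of $\OO_B\otimes_{\OO_F}R=\Lambda_0\oplus\Lambda_1$. Here $\Lambda_0=\Lambda_1=R^2$, with $\alpha=\diag(t,1)$ and $\alpha'=\diag(1,t)$.

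Let $M_0$ and $M_1$ be the open loci where $\alpha$ and $\alpha'$, respectively, are isomorphisms between $Q_0$ and $Q_1$. Both contain the generic fiber. The map $Q\mapsto Q_0$ identifies $M_0$ with the open subscheme of $M'$ where $\Lambda_1\to\Lambda_0\to Q_0$ is surjective. Indeed, its inverse sets $Q_1=Q_0$, $\alpha=1$, $\alpha'=t$, and the resulting $Q$ satisfies \eqref{eq:kottwitz} because it is the restriction of the $M_2(S)$-module $Q_0^2$. In the same way, $Q\mapsto Q_1$ is an open immersion $M_1\to M'$. Let $M_i^\circ\subset M_i$ be the preimage of $M'^\circ$, and put $M^\circ=M_0^\circ\cup M_1^\circ$.

To bound the complement of $M^\circ$, it remains to bound that of $M_0\cup M_1$. Let $(C_i)_{i\in\Z}$ be a strictly decreasing chain of lattices in $\F((t))^2$ with $C_{i+2}=tC_i$. Let $Z_n$ be the variety of decreasing chains of sublattices $C_i'\subset C_i$ of colength $n$ with $C_{i+2}'=tC_i'$. An $\F$-point of $M$ is a point of $Z_n$, through $Q_i=C_i/C_i'$, and it lies in $M_i$ exactly when $C_i'\not\subset C_{i+1}$. If $C_i'\not\subset C_{i+1}$, then $C_{i+1}'=C_i'\cap C_{i+1}$, so the chain is determined by $C_i'$. By the count in the split case, such chains form a set of dimension at most $n$. All other chains have $C_i'\subset C_{i+1}$ for every $i$, and they form a copy of $Z_{n-1}$. By induction $\dim Z_n\le n$, and $M\setminus(M_0\cup M_1)$ has dimension at most $n-1$.

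Finally, use $\alpha$ to identify the objects of index $1$ with those of index $0$ on the generic fiber. Then $\det\Lambda_1=\mf b\det\Lambda_0$. On $M_0^\circ$ we have $\det Q_1=\det Q_0$, and on $M_1^\circ$ we have $\det Q_1=\mf b\det Q_0$. Applying \eqref{eq:split} to $\Lambda_i\to Q_i$ on $M_i^\circ$, we find on both open sets that
\[\omega_{M^\circ/\OO}=\mf D_\Sigma^{-1}\det\Lambda_0\otimes(\det Q)^{-1}.\]
The right side is a line bundle on $M$. Its square is the stated one, because $(\det\Lambda_0)^2=\mf b^{-1}\det(\Lambda_0\oplus\Lambda_1)$.
\end{proof}

\section{Kodaira--Spencer Isomorphism}\label{sec:KS}

\begin{thm}\label{thm:KS}
Let $y\in Y(L)$ be a point whose abelian variety extends to an abelian scheme $A_y$ over $\OO_L$. Then $y$ extends to $\mc Y(\OO_L[1/m])$, and there is an isomorphism of line bundles over $\OO_L[1/m]$
\[\KS\colon y^*\omega_{\mc Y}^4\xrightarrow{\ \sim\ }\mf D_\Sigma^{-4}\,\mf b^{-2}\,\mc N_\Sigma(A_y)\]
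that is an isometry at every archimedean place.
\end{thm}
\begin{proof}
The PEL structure extends with the abelian variety, so $y$ extends to $\mc M$. It then extends to $\mc Y$, which is finite over $\mc M$.

\emph{The archimedean places.} Fix any embedding $\rho\colon L\to\C$. The variety $Y_\rho$ is a component of a PEL moduli space for $D$ whose signature is $(1,1)$ at the places $\rho\sigma$ with $\sigma\in\Sigma$, and definite at the others. Since $\mathrm{SU}(1,1)\cong\mathrm{SL}_2(\R)$, the period map identifies its universal cover with $\mc H^\Sigma$. It also identifies the real variation of Hodge structure at $\rho\sigma$ with $\C^2\otimes_\R\R^2$. Here $D$ acts on $\C^2$, and $\R^2$ is the standard variation in the variable $z_\sigma$, with Hodge line spanned by $e=(z_\sigma,1)$. We have
\[\nabla_{\partial/\partial z_\sigma}e=(1,0)\equiv-\frac{\bar e}{2i\Img z_\sigma}\pmod e.\]
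So for each sign, $\nabla$ gives an isomorphism $T_Y\cong\bigoplus_{\sigma\in\Sigma}\Hom_B(W_\sigma^\pm,Q_\sigma^\pm)$, defined over $L$. The rule used for \eqref{eq:det} turns it into
\[\KS^\pm\colon\omega_Y^2\xrightarrow{\ \sim\ }N^\pm\coloneqq\bigotimes_{\sigma\in\Sigma}\det W_\sigma^\pm\otimes(\det Q_\sigma^\pm)^{-1}.\]
Set $\KS=\KS^+\otimes\KS^-$. Let $w_\sigma\in\det W_\sigma$ be the wedge of the four copies of $e$ given by a real basis of $\C^2$. Then $\KS$ sends $(\bigwedge dz_\sigma)^4$ to $\bigotimes_\sigma(2i\Img z_\sigma)^4\,w_\sigma\otimes\bar w_\sigma^{-1}$, so it is an isometry.

\emph{The lattice for the sign $+$.} Work over $\OO$, at a place above a good prime. By Theorem \ref{thm:RZ} and Proposition \ref{prop:local}, the generic fiber and the images of the sets $\pi^{-1}(M^\circ)$ form a smooth open subscheme of $\mc M_\OO$, whose complement has dimension less than $n$. Its preimage $\mc Y^\circ\subset\mc Y_\OO$ maps isomorphically onto a union of its components. The scheme $\mc Y_\OO$ is normal and flat of relative dimension $n$, so the complement of $\mc Y^\circ$ has codimension at least $2$. Hence $\omega_{\mc Y}$ is \'etale locally the pullback of the line bundle on $M$ from Proposition \ref{prop:local}. In particular it is invertible and compatible with enlarging $L$. The last assertion of Theorem \ref{thm:RZ} and Proposition \ref{prop:local} give
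\[\KS^+(\omega_{\mc Y}^2)=\mf D_\Sigma^{-2}\,\mf b^{-1}\det(H^+\otimes_{\OO_F\otimes\OO_L}R_\Sigma)\otimes(\det Q^+)^{-2}\]
on $\mc Y^\circ$, and therefore on $\mc Y_\OO$ by normality.

Now specialize to $y$. For a lattice $\Lambda$ in $\bigoplus_{\sigma\in\Sigma}H_\sigma^\pm$, write $\mc N(\Lambda)$ for the lattice $\det(\Lambda\cap W)\otimes\det(\Lambda/\Lambda\cap W)^{-1}$ in $N^\pm$, where $W$ is the Hodge subspace of the generic fiber. Then $\mc N_\Sigma(A_y)\otimes\OO=\mc N(H_\Sigma^+)\otimes\mc N(H_\Sigma^-)$, and we have shown that
\begin{equation}\label{eq:plus}
\KS^+(y^*\omega_{\mc Y}^2)=\mf D_\Sigma^{-2}\,\mf b^{-1}\mc N(H_\Sigma^+).
\end{equation}

\emph{The lattice for the sign $-$.} The polarization identifies $W_\sigma^-$ with $(Q_\sigma^+)^\vee$ and $Q_\sigma^-$ with $(W_\sigma^+)^\vee$, and thus $N^+$ with $N^-$. It is horizontal, so the two maps $W_\sigma^\pm\to Q_\sigma^\pm$ attached to a tangent vector are transposes up to sign. The identification therefore carries $\KS^+$ to $\KS^-$. It carries $\mc N(\Lambda)$ to $\mc N(\Lambda^\vee)$, where $\Lambda^\vee$ is the dual lattice.

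The dual of $H_\Sigma^+$ is $H^-\cap\bigoplus_{\sigma\in\Sigma}H_\sigma^-$. Take $t$ as in \eqref{eq:mono} for the field $F$, and put $f=\prod_{\sigma\notin\Sigma}(t-\sigma(t))$. Since $H^-$ is free over $\OO[t]$, this intersection is $fH^-=fH_\Sigma^-$. For $\sigma\in\Sigma$, the element $f$ acts on $H_\sigma^-$ by a nonzero scalar, and $W_\sigma^-$ and $Q_\sigma^-$ have the same dimension. So $\mc N(fH_\Sigma^-)=\mc N(H_\Sigma^-)$. Thus \eqref{eq:plus} holds for the sign $-$ as well, and the product of the two equalities is the theorem.
\end{proof}

\section{Special Points}\label{sec:special}

Let $y\in Y$ be the image of $z$. It lies over $P_U$.

\begin{prop}\label{prop:special}
For $L$ large, $A_y$ has good reduction everywhere, and
\[h_\Sigma(A_y)=2q(\phi)-\delta(\Sigma).\]
\end{prop}
\begin{proof}
The discriminants $d_E$ and $d_k$ are coprime, so $K=E\otimes k$ is a CM field with $\OO_K=\OO_E\otimes\OO_k$. Write its embeddings as $(\tau,\pm)$. As a right $\OO_E$-module, $\OO_B$ is a direct sum of two invertible modules, and so the same holds for $\OO_D$ over $\OO_K$. Since $j_z\in K_\R$, this gives an $\OO_F$-linear decomposition $A_y=A_1\times A_2$, where both factors have complex multiplication by $\OO_K$. In particular they have potentially good reduction. Their common type consists of the embeddings that send $j_z$ to $i$, namely
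\[\Phi'=\Psi\sqcup\{(\tau,-):\tau|_F\notin\Sigma\},\qquad\Psi=\{(\tau,\pm):\tau\in\phi\}.\]

A Galois element $\gamma$ sends the pair $(\tau,\pm)$ to the pair $(\gamma\tau,\pm)$. Both members of the latter lie in $\Phi'$ if $\gamma\tau\in\phi$, neither does if $\gamma\tau\in\bar\phi$, and exactly one does otherwise. Therefore
\[\epsilon_{\Phi',(\tau,+)}+\epsilon_{\Phi',(\tau,-)}=2\epsilon_{\phi,\tau}.\]
By Lemma \ref{lem:disc}(2), in which the terms with $d_{K/E}$ cancel,
\[\delta(\Psi)-\frac12\delta(\Psi\sqcup\bar\Psi)=2\delta(\phi)-\delta(\phi\sqcup\bar\phi).\]
Proposition \ref{prop:CM} now gives $2h_\Sigma(A_i)=2q(\phi)-\delta(\Sigma)$ for $i=1,2$, and $h_\Sigma(A_y)=h_\Sigma(A_1)+h_\Sigma(A_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L$ large enough for the finitely many triples that define $\mc X_U$. By Theorem \ref{thm:KS}, the point $P_U$ extends to $\mc X_U(\OO_L)$. For each triple, Proposition \ref{prop:special} gives
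\[\deg\bigl(\mf D_\Sigma^{-4}\mf b^{-2}\mc N_\Sigma(A_y)\bigr)=2h_\Sigma(A_y)+2\delta(\Sigma)+\frac{2n}g\log d_B=4q(\phi)+\frac{2n}g\log d_B,\]
which does not depend on the triple. Define a real number $r>0$ by
\[\frac{\log r}{[L:\Q]}=4\hL(P_U)-4q(\phi)-\frac{2n}g\log d_B.\]
Given a prime $p$, apply Theorem \ref{thm:KS} to the triple that defines $\mc X_U$ above $p$. It identifies the generic fibers of $P_U^*\mc L_U^4$ and $\mf D_\Sigma^{-4}\mf b^{-2}\mc N_\Sigma(A_y)$ isometrically, and the two lattices differ by a fractional ideal prime to $p$. So $r$ is a rational number and a unit at $p$. As $p$ is arbitrary, $r=1$. With Proposition \ref{prop:average}, we conclude that
\[\hL(P_U)=q(\phi)+\frac n{2g}\log d_B=2\hav(\phi)+\frac n{2g}\log(d_Bd_F).\qedhere\]
\end{proof}

\section{Comparison with Earlier Formulas}\label{sec:compare}

\subsection{The Modular Curve}

We show, independently of Theorem \ref{thm:main}, that \eqref{eq:printed} is incorrect. Take $F=\Q$, $B=M_2(\Q)$, and any imaginary quadratic field $E$. The hypotheses of \cite[Thm. 1.1]{Zha23} hold, and $\phi$ is a full CM-type. We have $d_\phi=d_{\bar\phi}=d_B=d_F=1$ and $d_\Sigma=d_{E/F,\Sigma}=d_E$, so that theorem asserts
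\[\frac12\hL(P_U)=h(\phi)+\frac14\log d_E.\]
Here $\mc X_U$ is the moduli stack of elliptic curves, up to the automorphism $-1$. The Kodaira--Spencer map is an isomorphism over $\Z$ from the square of the Hodge bundle to $\mc L_U$ (see \cite[10.13]{KM85}). On $\C/(\Z+\Z z)$, with coordinate $u$, it sends $(2\pi i\,du)^2$ to $2\pi i\,dz$. Both have norm $4\pi\Img z$. Hence $\frac12\hL(P_U)=h(\phi)$, as Theorem \ref{thm:main} predicts. No other fixed model would repair the printed formula, since changing the model alters heights by a bounded amount and $\log d_E$ is unbounded.

\subsection{Hilbert Modular Varieties}

Let $B=M_2(F)$, and let $A_0$ be an elliptic curve with complex multiplication by a maximal order $\OO_{E_0}$ of discriminant prime to $d_F$. Then $\OO_F\otimes A_0$ gives a special point for $E=FE_0$, with $\phi$ induced from $E_0$. By deformation theory, the integral tangent space there is $\OO_F\otimes T$, where $T$ is the tangent line to the modular curve at $A_0$. As $\OO_F$ has covolume $\sqrt{d_F}$, we get $\frac12\hL(P_U)=h(\phi)+\frac14\log d_F$, again in agreement with Theorem \ref{thm:main}. (This factor of $d_F$ does not appear in the comparison stated in \cite[Thm. 1.1]{Guo23}.)

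The last display in the proof of \cite[Thm. 7.5]{Zha23} differs from \eqref{eq:printed} by omitting $\frac1{4g}\log d_\Sigma$. In the present example $d_\phi=d_{\bar\phi}=d_\Sigma/d_{E/F,\Sigma}=d_F^2$, so that variant has discriminant term $\log d_F$. It therefore fails whenever $F\ne\Q$.

\subsection{Shimura Curves}

For $n=1$, the symmetry $h(\Phi)=h(\bar\Phi)$ turns Theorem \ref{thm:main} into
\[\frac1{2^g}\sum_\Phi h(\Phi)=\frac g2\hL(P_U)-\frac14\log(d_Bd_F).\]
This is the formula of \cite[Thm. 1.6]{YZ18}, where heights of points are normalized over $F$ and so are $g$ times ours. Our proof does not need their assumption that no prime ramifies in both $E$ and $B$.

\end{document}
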